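# Godeaux–Serre varieties and the uniqueness of crystalline cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over a perfect field $k$ of characteristic $p$, crystalline cohomology is the unique functorial deformation of the de Rham cohomology of smooth *projective* varieties. Earlier uniqueness theorems require the theory to be defined on affine varieties, and so do not apply to Weil cohomology theories. With coefficients in $W(k)$, a weaker hypothesis suffices: a functor from smooth projective varieties to $p$-complete $\mathbb E_\infty$-algebras is crystalline cohomology as soon as its mod $p$ cohomology rings are naturally the de Rham cohomology rings. Our main construction recovers the de Rham complex of an affine variety from the cohomology of smooth projective varieties. It inverts a Chern class on Godeaux–Serre varieties attached to a degeneration of $\mu_p$ to $\alpha_p$, and it does not use resolution of singularities.

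## 1 Introduction

### 1.1 Overview of the results

Let $k$ be a perfect field of characteristic $p>0$ and let $W$ be its ring of Witt vectors. Crystalline cohomology [Ber74] attaches to a smooth variety $X$ an $\mathbb E_\infty$-algebra $R\Gamma_{\rm crys}(X)$ over $W$, whose reduction modulo $p$ is the de Rham cohomology $\mathrm{dR}(X)$. It was constructed to be a $p$-adic Weil cohomology theory, and one would like to know whether it is the only one lifting de Rham cohomology.

For functors defined on all smooth *affine* varieties, uniqueness was proved by Bhatt, Lurie and Mathew with coefficients in $\mathbb Z_p$ [BLM21, Thm. 10.1.2], and by Mondal with coefficients in any Artinian local ring [Mon21]. Both proofs depend on the values of the functor on affine spaces. A Weil cohomology theory is defined only on smooth projective varieties, so it has no such values. In this paper we settle the question for smooth projective varieties.

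Let $\mathrm{Sm}$ be the category of smooth quasi-projective $k$-schemes and $\mathcal P\subset \mathrm{Sm}$ the full subcategory of projective ones. A *theory* on a category $\mathcal C$ over a ring $A$ is a functor $\mathcal C^{\rm op}\to \mathrm{CAlg}(D(A))$. No descent, Künneth or duality axiom is imposed.

**Theorem 1.1.1.** *Let $A$ be an Artinian local ring with residue field $k$. The space of deformations over $A$ of*
$$\mathrm{dR}:\mathcal P^{\rm op}\to \mathrm{CAlg}(D(k))$$
*is contractible. Thus every deformation is uniquely isomorphic to $R\Gamma_{\rm crys}\otimes^L_WA$. Moreover, for every $k$-algebra $\Lambda$, the theory $\mathrm{dR}\otimes_k\Lambda$ on $\mathcal P$ has a contractible space of automorphisms.*

Over $W$, it is enough to compare with de Rham cohomology at the level of cohomology rings.

**Theorem 1.1.2.** *Let $F$ be a theory on $\mathcal P$ over $W$ with derived $p$-complete values.*

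1. *If there is a natural isomorphism of graded $k$-algebras $H^*(F(X)/p)\simeq H^*_{\rm dR}(X)$, then $F$ is isomorphic to $R\Gamma_{\rm crys}$, and the space of such isomorphisms is contractible.*
2. *There is no natural isomorphism of graded $k$-algebras between $H^*(F(X)/p)$ and the Hodge cohomology ring $\bigoplus_{i,j}H^j(X,\Omega^i_X)$, graded by total degree.*

Both theorems come from a procedure that extends theories from projective to affine varieties. Its basic consequence is the following statement, in which $k$ need not be perfect.

**Theorem 1.1.3.** *Let $k$ be any field of characteristic $p$, and let $\mathsf H$ be de Rham or Hodge cohomology. Restriction from $\mathrm{Sm}$ to $\mathcal P$ induces an equivalence*

1. *on the spaces of automorphisms of $\mathsf H\otimes_k\Lambda$, for every connective $\mathbb E_\infty$-$k$-algebra $\Lambda$ with finitely many nonzero homotopy groups;*
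2. *on the spaces of deformations of $\mathsf H$ over $A$, for every Artinian $\mathbb E_\infty$-ring $A$ with residue field $k$.*

**Remark 1.1.4.** Theorem 1.1.3 is false in characteristic zero. Over $\mathbb C$, the $\partial\bar\partial$-lemma makes Hodge cohomology functorially formal on $\mathcal P$. Multiplication by $2^j$ on $H^j(X,\Omega^i_X)$ is therefore an automorphism of the theory. It does not extend to $\mathrm{Sm}$, because an automorphism there is the identity on the sheaf $\mathcal O$, and hence on $H^j(X,\mathcal O_X)$.

**Remark 1.1.5.** Automorphisms cannot be replaced by endomorphisms. Let $k=\mathbb F_p$ and let $\varphi$ be the Frobenius. On $\mathcal P$ all cohomology groups are finite, so the composite $\varprojlim_\varphi \mathrm{dR}\to \mathrm{dR}\to\varinjlim_\varphi\mathrm{dR}$ is an isomorphism. The resulting projector of $\mathrm{dR}$ kills $H^2_{\rm dR}(\mathbb P^1)$ and is the identity on every $\mathrm{dR}(\operatorname{Spec}\mathbb F_q)$. It is thus not a power of $\varphi$, and by [LM24, Thm. 1.1] it does not extend to $\mathrm{Sm}$.

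The following example contains the main idea.

**Example 1.1.6.** Let $X$ be smooth and projective, and let $U$ be the complement of a divisor $D$. There is a finite flat group scheme $G$ over $X$ with a character $\chi:G\to\mu_p$ which is an isomorphism over $U$ and is trivial over $D$. The class $c=c_1(\chi)$ on the classifying stack $BG$ satisfies
$$H^*_{\rm dR}(BG)[1/c]\simeq H^*_{\rm dR}(U)\otimes_k H^*_{\rm dR}(B\mu_p)[1/c],$$
and the last factor is nonzero. The cohomology of $U$, which is usually infinite dimensional, can therefore be read off from a smooth *proper* stack.

**Outline of the proof.**

1. We prove the formula of Example 1.1.6. We allow $X$ to be replaced by a graded affine space modulo $\mathbb G_m$. Polynomial maps extend to these stacks, so they never have to be resolved (Section 2).
2. We approximate the resulting stacks functorially by directed unions of smooth projective varieties. Any theory on $\mathcal P$ can be evaluated on such a union (Section 3).
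3. We invert $c$ and remove the factor coming from $B\mu_p$ by a cosimplicial construction. This extends the theory to affine varieties and proves Theorem 1.1.3 (Section 4).
4. Theorem 1.1.1 then follows from the affine theorems of [Mon21] and [LM24]. For Theorem 1.1.2, we identify the extended theory on affine spaces. This gives a map $F\to R\Gamma_{\rm crys}$, which we test on a supersingular elliptic curve (Section 5).

### 1.2 Motivations and related work

Our starting point is the following result, which we use as a black box.

**Theorem 1.2.1** ([Mon21, Thm. 1.1.1 and Rmk. 5.1.3]). *If $k$ is perfect and $A$ is an Artinian local ring with residue field $k$, then the space of deformations over $A$ of $\mathrm{dR}$, as a theory on smooth affine $k$-schemes, is contractible.*

Li and Mondal [LM24] computed the endomorphisms of the same functor. Lahoti and Manam [LaM25] proved that the syntomification embeds fully faithfully in the moduli of ring stacks. In these works a theory is controlled by its value on the affine line. Our contribution is to produce that value from projective varieties.

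The approximation of classifying stacks by smooth projective varieties goes back to Godeaux and Serre [Ser58]. It was carried out for Hodge cohomology by Antieau, Bhatt and Mathew [ABM21], building on Totaro [Tot18]. Degenerating finite group schemes were used in this way by Cotner and Zavyalov [CZ22] and by Kothari [Kot23] to construct pathological families.

Our group scheme is one of those of Tate and Oort [TO70]. It is the Frobenius kernel of the degeneration of $\mathbb G_m$ to $\mathbb G_a$ that underlies the filtered circle of [MRT22]. Inverting a Chern class is modelled on localization in equivariant cohomology [Qui71]. There, localization isolates a closed fixed locus, whereas here it isolates an open set. The argument of Section 5.1 is a variant of [BLM21, §10], and its use of the grading and the coproduct follows [Mon21].

We do not characterize crystalline cohomology by the Weil axioms alone: Theorem 1.1.2 retains a hypothesis on the mod $p$ cohomology rings. We also do not treat varieties in mixed characteristic.

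## 2 Localization on classifying stacks

**Notation 2.0.1.** In Sections 2–4, $k$ is any field of characteristic $p$. Objects of $\mathrm{Sm}$ need not be connected. We write $\mathcal A\subset\mathrm{Sm}^{\rm aff}\subset \mathrm{Sm}$ for the full subcategories of affine spaces and of affine schemes.

We set $\mathsf H(X)=R\Gamma(X,\Omega^\bullet_X)$, where $\Omega^\bullet$ carries either the de Rham differential or the zero differential. Its cohomology ring is $\mathsf H^*(X)$.

Our stacks are smooth and of finite type over $k$, with affine diagonal. For such a stack $\mathcal Y$, one defines $\mathsf H(\mathcal Y)$ by descent [Tot18], [ABM21, §2]. If $U_\bullet$ is the Čech nerve of a smooth affine atlas, then $\mathsf H(\mathcal Y)$ is the total complex of $\Omega^\bullet(U_\bullet)$ with its cup product. The Künneth and projective bundle formulas follow from those for schemes. If a line bundle is trivialized on $U_0$ with transition function $g$ on $U_1$, its first Chern class is represented by $d\log g$.

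### 2.1 Inverting a Chern class

**Lemma 2.1.1.** *Let $D$ be an effective Cartier divisor on a stack $\mathcal Y$. Let $\chi$ be a line bundle on $\mathcal Y$ whose restriction to $D$ is trivial, and put $c=c_1(\chi)$. Then*
$$\mathsf H^*(\mathcal Y)[1/c]\longrightarrow \mathsf H^*(\mathcal Y\smallsetminus D)[1/c]$$
*is an isomorphism.*

*Proof.* Choose the atlas so that $\chi$ has a trivialization on $U_0$ extending a fixed trivialization on $D$. The transition function $g$ is then congruent to $1$ modulo the ideal of $D$. Hence the cocycle $\gamma=d\log g$ lies in the ideal $J\subset\Omega^\bullet$ locally generated by $t$ and $dt$, where $t$ is a local equation of $D$. This ideal is preserved by the face maps of $U_\bullet$. Since $dt\wedge dt=0$, we have $J^{m+1}\subset t^m\Omega^\bullet$.

Let $C\subset C'$ be the total complexes of $\Omega^\bullet(U_\bullet)$ and $\Omega^\bullet(U_\bullet\smallsetminus D)$. An element of $C'$ has a pole of some finite order $m$ along $D$, and its cup product with $\gamma^{m+1}$ lies in $C$. So $c$ acts locally nilpotently on $H^*(C'/C)$, which gives the claim. ∎

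**Lemma 2.1.2** (cf. [ABM21, §4.1]). *The Chern class $c\in \mathsf H^2(B\mu_p)$ of the standard character is not nilpotent.*

*Proof.* The scheme $V=(\mathbb A^{N+1}\smallsetminus 0)/\mu_p$ maps to $B\mu_p$. It is also a $\mathbb G_m$-torsor over $\mathbb P^N$ whose transition functions are $p$-th powers. On $V$, the class $c$ agrees up to sign with the hyperplane class.

If $w$ is a local fibre coordinate, then $d\log w$ is a globally defined form. The $\mathbb G_m$-invariant summand of the direct image of $\Omega_V^\bullet$ is therefore $\Omega^\bullet_{\mathbb P^N}\oplus\Omega^\bullet_{\mathbb P^N}\,d\log w$. Thus $\mathsf H^*(\mathbb P^N)\to\mathsf H^*(V)$ is injective, and $c^N\ne0$. ∎

### 2.2 A degeneration of $\mu_p$

**Construction 2.2.1.** Let $\Theta=[\mathbb A^1/\mathbb G_m]$ be the stack of line bundles $L$ with a section $t$. Define a finite flat group scheme over $\Theta$ by
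$$G=\{x\in L^{-1}:x^p=0\},\qquad x*y=x+y+txy .$$
The character $\chi:G\to\mu_p$, $x\mapsto1+tx$, is an isomorphism where $t\neq0$ and is trivial where $t=0$. The classifying stack $BG$ is smooth over $\Theta$, and we regard $\chi$ as a line bundle on it.

The group $G$ acts on $\mathcal O\oplus L$ by
$$x\cdot(z,v)=(z+xv,\ (1+tx)v).$$
This defines a bundle $\mathcal E$ of rank two on $BG$. The maps $(z,v)\mapsto v$ and $(z,v)\mapsto v-tz$ give surjections
$$\mathcal E\to L\otimes\chi,\qquad \mathcal E\to L. \tag{2.2.1}$$

**Definition 2.2.2.** A *model* is a $\mathbb G_m$-scheme
$$Z=\operatorname{Spec}_X\operatorname{Sym}(Q_1\oplus\dots\oplus Q_\ell)$$
together with a section $t\in H^0(X,Q_1)$ which is a nonzerodivisor on $Z$. Here $X\in\mathcal P$, and $Q_m$ is a vector bundle on $X$ placed in degree $m$. A morphism of models is an equivariant morphism commuting with $t$. We write $\mathcal M$ for the category of models.

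Let $Z^\circ$ be the fibre $t=1$. The dense open set $t\ne0$ of $Z$ is $Z^\circ\times\mathbb G_m$. Hence $Z^\circ\in\mathrm{Sm}$, and a morphism of models is determined by its restriction to $Z^\circ$.

The function $t$ gives a map $[Z/\mathbb G_m]\to\Theta$. For $n\geq1$ we put
$$\mathcal Y^n(Z)=[Z/\mathbb G_m]\times_\Theta BG\times_\Theta\dots\times_\Theta BG\qquad(n\text{ copies of }BG).$$
This stack carries bundles $\chi_i$ and $\mathcal E_i$, and classes $c_i=c_1(\chi_i)$, for $1\le i\le n$. The locus $t=0$ is an effective Cartier divisor on which every $\chi_i$ is trivial. Its complement is $Z^\circ\times (B\mu_p)^n$. Lemma 2.1.1 and the Künneth formula give
$$\mathsf H^*(\mathcal Y^n(Z))[(c_1\cdots c_n)^{-1}]\simeq \mathsf H^*(Z^\circ)\otimes \mathsf H^*(B\mu_p)[1/c]^{\otimes n}.\tag{2.2.2}$$

## 3 Approximation by smooth projective varieties

### 3.1 Varieties with small boundary

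**Definition 3.1.1.** Let $V\in\mathrm{Sm}$ have pure dimension $n$. We say that $V$ has *boundary codimension at least $r$* if it has a locally closed embedding in a projective space such that $\dim(\overline V\smallsetminus V)\le n-r$. Here $\dim\emptyset=-1$. For general $V$ we impose this condition on each connected component.

**Lemma 3.1.2.** *Let $V$ be embedded as in Definition 3.1.1. If $V'\subset V$ is a smooth hypersurface section of sufficiently large degree $d$, then the fibre of $\mathsf H(V)\to\mathsf H(V')$ lies in $D^{\ge r-1}(k)$.*

*Proof.* We use the following case of Grothendieck's finiteness theorem [SGA2, VIII, 2.3]. Let $C$ be an equidimensional affine $k$-scheme of finite type, and let $C'$ be a smooth open subscheme whose complement has codimension at least $r$. Then $H^j(C',\mathcal F)$ is a finite $\mathcal O(C)$-module for every vector bundle $\mathcal F$ on $C'$ and every $j<r-1$.

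Take for $C$ the affine cone over $\overline V$, and for $C'$ the $\mathbb G_m$-torsor over $V$. We find that $\bigoplus_{m\in\mathbb Z}H^j(V,\Omega_V^i(m))$ is a finitely generated graded module for $j<r-1$. It therefore vanishes for $m\ll0$. So for $d$ large,
$$R\Gamma(V,\Omega_V^i(-md))\in D^{\ge r-1}\qquad\text{for all } i\ge0,\ m\ge1 .$$

Now consider the exact sequences
$$0\to\Omega_V^i(-d)\to\Omega^i_V\to\Omega_V^i|_{V'}\to0,\qquad 0\to\Omega_{V'}^{i-1}(-d)\to\Omega_V^i|_{V'}\to\Omega^i_{V'}\to0 .$$
Twisting them and inducting on $i$ gives $R\Gamma(V',\Omega^i_{V'}(-md))\in D^{\ge r-2-i}$ for all $m\geq1$. The untwisted sequences then show that the fibre of $R\Gamma(V,\Omega^i)\to R\Gamma(V',\Omega^i)$ lies in $D^{\ge r-1-i}$. The Hodge filtration finishes the proof. ∎

We will use Bertini's theorem in the following form. Let $V$ be a smooth locally closed subscheme of a projective space, of pure dimension $n$. Let $T\subset V$ be a projective closed subscheme whose embedding dimension is at most $e$ at every geometric point, where $2e<n$. Let $\Sigma$ be a finite set of closed points outside $V$. Then there are hypersurfaces of arbitrarily large degree which contain $T$, avoid $\Sigma$, and meet $V$ transversally. Over infinite fields this is due to Kleiman and Altman [KA79]. Over finite fields it is due to Gunther [Gun17] and Wutz [Wut16], by Poonen's sieve.

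**Proposition 3.1.3.** *Let $V\in \mathrm{Sm}$ have boundary codimension at least $r$. Let $T\subset V$ be a projective closed subscheme of embedding dimension at most $e$, where $2e<r$. Then there is a smooth projective closed subscheme $Y\subset V$ containing $T$ such that $\mathsf H^j(V)\to\mathsf H^j(Y)$ is bijective for $j\le r-3$.*

*Proof.* We may assume that $V$ has pure dimension $n\geq r-1$, and we induct on $n$. If $n=r-1$, the boundary is empty and we take $Y=V$.

If $n\geq r$, let $\Sigma$ consist of one closed point on each irreducible component of the boundary. Bertini's theorem gives a smooth section $V'\supset T$ of large degree, whose boundary has dimension at most $n-1-r$. Apply Lemma 3.1.2 to $V'\subset V$ and the induction hypothesis to $V'$. ∎

### 3.2 The Godeaux–Serre varieties of a model

**Construction 3.2.1.** Let $Z$ be a model, and let $n\ge1$ and $N\ge2$. Over $\mathcal Y^n(Z)$, form the product of the $n$ projective bundles of lines in $\mathcal E_i\otimes k^N$. Let $M^n_N(Z)$ be the open substack on which each of the $n$ lines is spanned by a tensor of rank two.

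The inclusions $k^N\subset k^{N+1}$ give closed immersions, and we write $M^n(Z)$ for the ind-object $\{M_N^n(Z)\}_N$. These objects are functorial in $Z$. They form a simplicial object $M^{\bullet+1}(Z)$, namely the Čech nerve of $M^1(Z)\to[Z/\mathbb G_m]$.

Applying the two surjections (2.2.1) to the $i$-th tensor gives maps $a_i,b_i:M^n(Z)\to\mathbb P^\infty$. They satisfy $a_i^*\mathcal O(1)\simeq b_i^*\mathcal O(1)\otimes\chi_i$. So if $h$ is the hyperplane class, then
$$c_i=a_i^*h-b_i^*h.\tag{3.2.1}$$

**Lemma 3.2.2.** *The stack $M_N=M^n_N(Z)$ is a smooth quasi-projective scheme of boundary codimension at least $N-1$.*

*Proof.* Smoothness is clear. An automorphism of a point of $\mathcal Y^n(Z)$ is given locally by a scalar $\lambda$ acting on $L$ and by elements $x_i\in G$. It acts on $\mathcal E_i$ by
$$(z,v)\mapsto(z+x_iv,\ \lambda(1+tx_i)v).$$
If it preserves the line spanned by a tensor of rank two, this map is a scalar. That forces $x_i=0$ and $\lambda=1$. Hence $M_N$ is an algebraic space.

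Let $\widetilde M\to M_N$ be the $G^n$-torsor obtained by pulling back along $[Z/\mathbb G_m]\to\mathcal Y^n(Z)$. Write points of $\mathbb P^{2N-1}$ as $[z:v]$ with $z,v\in\mathbb A^N$. Then $\widetilde M$ is the quotient by $\mathbb G_m$ of the locus in
$$Z'=Z\times\{[z:v]:z\ne0\}^n$$
where each pair $z,v$ is linearly independent. Here $v$ has degree $1$ and $z$ has degree $0$. The complement of this locus has codimension $N-1$.

The scheme $Z'$ is a vector bundle over $X\times(\mathbb P^{N-1})^n$ whose fibre coordinates all have positive degree. The Proj of its sheaf of functions is thus a projective $k$-scheme. It contains $\widetilde M$ as an open subscheme, since some coordinate of degree $1$ is invertible near each point of our locus. The fibres of the map from $Z'$ minus the zero section to this Proj are one-dimensional orbits. Hence $\widetilde M$ has boundary codimension at least $N-1$.

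The two projections $\widetilde M\times_{M_N}\widetilde M\to\widetilde M$ agree modulo $(x_1,\dots,x_n)$, and $x_i^p=0$. So they are equalized by the relative Frobenius $\widetilde M\to\widetilde M^{(1)}$. Thus $M_N$ is the quotient of a finite $\widetilde M^{(1)}$-scheme by a finite flat equivalence relation over $\widetilde M^{(1)}$. It is therefore a scheme, finite and surjective over $\widetilde M^{(1)}$. Normalizing the compactification of $\widetilde M^{(1)}$ in $M_N$ gives the required compactification of $M_N$. ∎

We write $M^{n,\circ}(Z)$ for the open part $t\neq0$ of $M^n(Z)$. It maps naturally to $Z^\circ$. We also put
$$B=\mathsf H^*(B\mu_p)[\eta][1/c],$$
where $\eta$ is a variable of degree $2$. This graded ring is nonzero by Lemma 2.1.2.

**Proposition 3.2.3.** *Let $M=M^n(Z)$ and $M^\circ=M^{n,\circ}(Z)$.*

1. *For each $j$, the systems $\mathsf H^j(M_N)$ and $\mathsf H^j(M^\circ_N)$ are eventually constant. We denote their limits by $\mathsf H^j(M)$ and $\mathsf H^j(M^\circ)$.*
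2. *There are isomorphisms, natural in $Z$ and compatible with the simplicial structure,*
$$\mathsf H^*(M)[(c_1\cdots c_n)^{-1}]\simeq\mathsf H^*(M^\circ)[(c_1\cdots c_n)^{-1}]\simeq\mathsf H^*(Z^\circ)\otimes B^{\otimes n}.$$
3. *Fix $m$. Every projective closed subscheme of some $M_N$ is contained in a smooth projective closed subscheme $Y$ of some $M_{N'}$ such that $\mathsf H^j(M)\to\mathsf H^j(Y)$ is bijective for $j\le m$.*

*Proof.* Removing a closed subset of codimension at least $N-1$ from a smooth scheme does not change the cohomology of a vector bundle in degrees $<N-2$. Apply this over each term of the Čech nerve of an atlas of $\mathcal Y^n(Z)$, and use the projective bundle formula. We find that
$$\mathsf H^*(\mathcal Y^n(Z))[\eta_1,\dots,\eta_n]\to\mathsf H^*(M_N)$$
is bijective in degrees $<N-2$, where the $\eta_i$ are the tautological classes. The same holds over the open part. This proves (1), and (2) follows from (2.2.2).

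A closed subscheme of $M_N$ has embedding dimension at most $\dim M_N$, a number that does not depend on $N'$. So (3) follows from (1), Lemma 3.2.2 and Proposition 3.1.3, on taking $N'$ large. ∎

From now until the end of Section 4, $\Lambda$ is a connective $\mathbb E_\infty$-$k$-algebra with finitely many nonzero homotopy groups. We put $\mathsf H_\Lambda=\mathsf H\otimes_k\Lambda$.

**Definition 3.2.4.** A theory $F$ over $\Lambda$, on a category equipped with a functor to $\mathrm{Sm}$, is *of type $\mathsf H$* if there exists a natural isomorphism of graded $H^*(\Lambda)$-algebras
$$H^*F\simeq\mathsf H^*\otimes_kH^*(\Lambda).$$
The isomorphism is not part of the data.

If $F$ is a theory on $\mathcal P$ and $M$ is an ind-scheme, we set
$$F(M)=\varprojlim_{Y\to M,\ Y\in\mathcal P}F(Y).$$
This is functorial in $F$ and in $M$.

**Proposition 3.2.5.** *Let $F$ be a theory of type $\mathsf H$ on $\mathcal P$, and let $M$ be $M^n(Z)$ or $\mathbb P^\infty$. An isomorphism as in Definition 3.2.4 induces an isomorphism $H^*F(M)\simeq\mathsf H^*(M)\otimes H^*(\Lambda)$, natural in $M$.*

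*Proof.* Proposition 3.2.3(3) clearly holds for $\mathbb P^\infty$ as well. A map from an object of $\mathcal P$ to $M$ factors through a projective closed subscheme. Hence, as a presheaf on $\mathcal P$, $M$ is the directed union of its smooth projective closed subschemes $Y$. For each $m$, those $Y$ with $\mathsf H^j(M)\simeq\mathsf H^j(Y)$ for $j\le m$ are cofinal.

Choose $b$ with $\Lambda\in D^{\ge-b}$. Over this cofinal set, the system $\tau^{\le m-b}F(Y)$ is constant. A limit of objects of $D^{>m-b}$ lies in $D^{>m-b}$. Therefore $H^jF(M)=\varprojlim_Y H^jF(Y)$ for $j\le m-b$, and this is the degree $j$ part of $\mathsf H^*(M)\otimes H^*(\Lambda)$. Since $m$ is arbitrary, we are done. ∎

## 4 Extension of theories to affine varieties

### 4.1 Varieties with models

We first define a category that contains both $\mathcal P$ and $\mathcal A$, and whose morphisms all extend to models.

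**Definition 4.1.1.** The category $\mathcal N$ has two kinds of objects:

- pairs $(X,U)$, where $X\in\mathcal P$ and $U$ is either $X$ or a dense affine open subscheme of $X$;
- the affine spaces $\mathbb A^n$.

A morphism $(X',U')\to(X,U)$ is a morphism $X'\to X$ carrying $U'$ into $U$. A morphism $(X,U)\to\mathbb A^n$ is any morphism $U\to\mathbb A^n$. Morphisms between affine spaces are the usual ones. There are no morphisms from an affine space to a pair.

Let $u:\mathcal N\to\mathrm{Sm}$ send $(X,U)$ to $U$ and $\mathbb A^n$ to itself. We regard $\mathcal P$ as a full subcategory of $\mathcal N$ through $X\mapsto(X,X)$.

**Lemma 4.1.2.** *Let $\mathcal C$ be $\mathrm{Sm}$, $\mathrm{Sm}^{\rm aff}$ or $\mathcal N$, with its functor $u$ to $\mathrm{Sm}$. Let $\mathcal C^{\rm aff}$ be the full subcategory of objects with affine image. Let $F$ be a theory on $\mathcal C$ whose restriction to $\mathcal C^{\rm aff}$ is of type $\mathsf H$, and let $F'$ be a theory on $\mathrm{Sm}$ satisfying Zariski descent.*

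1. *$F|_{\mathcal C^{\rm aff}}$ is left Kan extended from $\mathcal A$.*
2. *$u^*F'$ is right Kan extended from $\mathcal C^{\rm aff}$.*

*Consequently, $\operatorname{Map}(F,u^*F')\to\operatorname{Map}(F|_{\mathcal A},F'|_{\mathcal A})$ is an equivalence.*

*Proof.* (1) Consider an object with image $\operatorname{Spec}R$. The relevant colimit is indexed by the maps from finitely generated polynomial algebras to $R$. This category is sifted, so the colimit may be computed on underlying complexes. By the Postnikov filtration, it suffices to treat each functor $\mathsf H^i$. On affine schemes this functor is $\Omega^i$ or, by the Cartier isomorphism, its Frobenius twist. The claim then says that $\wedge^i\mathbb L_{R/k}\simeq\Omega^i_R$, which holds because $R$ is smooth.

(2) This is standard for $\mathrm{Sm}$, so let $\mathcal C=\mathcal N$ and $X\in\mathcal P$. We work with presheaves on $\mathcal N^{\rm aff}$, and extend $u^*F'$ to them by limits. Let $h_X$ be the presheaf defined by $(X,X)$.

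Choose a finite affine open cover $\{U_i\}$ of $X$. Each pair $(\overline{U}_i,U_i)$ defines a subpresheaf of $h_X$. Let $\mathcal U$ be their union. Its value is the Čech limit of the cover, which is $F'(X)$.

The pullback of $\mathcal U$ along a map $g:(X',U')\to(X,X)$ from an affine pair is the analogous union for the affine cover $\{U'\cap g^{-1}U_i\}$ of $U'$. Its value is $F'(U')$. Passing to the limit over all $g$ shows that $h_X$ and $\mathcal U$ have the same value. So the value on $h_X$ is $F'(X)$, as required. ∎

**Construction 4.1.3.** We define a functor $\mu:\mathcal N\to\operatorname{Ind}(\operatorname{Pro}(\mathcal M))$.

For a pair $(X,U)$, the complement of $U$ is empty or of pure codimension one. For each effective divisor $D$ with support $X\smallsetminus U$, put
$$Z(X,D)=\operatorname{Spec}_X\bigoplus_{m\ge0}\mathcal O_X(mD)\,t^m .$$
As $D$ increases, these models form a pro-object $\mu(X,U)$. For an affine space and $m\geq1$, put
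$$Z(n,m)=\operatorname{Spec}k[t,t^my_1,\dots,t^my_n].$$
As $m$ increases, these models form an ind-object $\mu(\mathbb A^n)$. The fibres at $t=1$ are $U$ and $\mathbb A^n$ respectively, and the transition maps are the identity on them.

Morphisms of $\mathcal N$ extend to models as follows.

- For $g:(X',U')\to(X,U)$, the divisor $g^*D$ is defined because $U'$ is dense. The map $g$ extends to $Z(X',D')\to Z(X,D)$ once $D'\ge g^*D$.
- A map $U\to\mathbb A^n$ extends to $Z(X,D)\to Z(n,m)$ once its coordinates have poles bounded by $mD$.
- A polynomial map of degree at most $d$ extends to $Z(n,m)\to Z(n',m')$ once $m'\ge dm$.

These extensions are unique, so they define a functor $\mu$. It satisfies $\mu(-)^\circ\simeq u$.

### 4.2 The extension functor

**Construction 4.2.1.** Let $F$ be a theory of type $\mathsf H$ on $\mathcal P$. An *orientation* is a class $h\in H^2F(\mathbb P^\infty)$ whose restriction generates the $H^0(\Lambda)$-module $H^2F(\mathbb P^1)$.

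Let $F(M^n(Z))_{\rm loc}$ be the $\mathbb E_\infty$-algebra obtained by inverting $a_i^*h-b_i^*h$ for all $i$ and all orientations $h$. This set of classes is respected by morphisms of models, by the simplicial structure maps, and by isomorphisms of theories. By the universal property of localization,
$$Z\longmapsto\operatorname{Tot}\,F(M^{\bullet+1}(Z))_{\rm loc}\tag{4.2.1}$$
is a theory on $\mathcal M$, functorial for isomorphisms of $F$.

Extend (4.2.1) to pro-objects by filtered colimits, and then to ind-objects by limits. Its composite with $\mu$ is a theory on $\mathcal N$, which we denote by $\operatorname{Ex}(F)$.

**Proposition 4.2.2.**

1. *$\operatorname{Ex}(F)$ is of type $\mathsf H$.*
2. *There is an isomorphism $F\simeq\operatorname{Ex}(F)|_{\mathcal P}$, natural in $F$.*
3. *For theories $F'$ on $\mathrm{Sm}$ that are isomorphic to $\mathsf H_\Lambda$, there is an isomorphism $\operatorname{Ex}(F'|_{\mathcal P})\simeq u^*F'$, natural in $F'$.*

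*Proof.* (1) Choose an isomorphism as in Definition 3.2.4. The usual hyperplane class is then an orientation. Any other orientation is a unit multiple of it plus an element of the nilpotent ideal generated by $H^{<0}(\Lambda)$. By (3.2.1), the localization therefore amounts to inverting $c_1,\dots,c_n$. Propositions 3.2.5 and 3.2.3(2) give
$$H^*F(M^{\bullet+1}(Z))_{\rm loc}\simeq \mathsf H^*(Z^\circ)\otimes H^*(\Lambda)\otimes B^{\otimes(\bullet+1)} .\tag{4.2.2}$$

Since $B\ne0$, its unit has a graded $k$-linear retraction. Such a retraction contracts the complex $k\to B\to B^{\otimes2}\to\cdots$. So the Bousfield–Kan spectral sequence for (4.2.1) is concentrated in cosimplicial degree zero from its second page on. In particular it converges [BK72, IX.5.4].

The cohomology of (4.2.1) is thus $\mathsf H^*(Z^\circ)\otimes H^*(\Lambda)$, naturally in $Z$. It follows that (4.2.1) inverts the transition maps of Construction 4.1.3, and this gives (1).

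(2) For $X\in\mathcal P$ we have $\mu(X,X)=X\times\mathbb A^1$. The projections $M^n(X\times\mathbb A^1)\to X$ induce a natural map $F(X)\to\operatorname{Ex}(F)(X)$. Under (4.2.2), it is the inclusion given by $1\in B$. It is an isomorphism by the computation in (1).

(3) Write $M=M^n(Z)$. We have maps
$$(F'|_{\mathcal P})(M)\longleftarrow\varprojlim_NF'(M_N)\longrightarrow\varprojlim_NF'(M_N^\circ)\longleftarrow F'(Z^\circ),$$
natural in $F'$, in $Z$ and in the simplicial variable. The first is an isomorphism by Propositions 3.2.3(1) and 3.2.5. The second becomes an isomorphism after localization, by Proposition 3.2.3(2). The third becomes an isomorphism after we localize its target and totalize, as in (1).

So (4.2.1) is naturally isomorphic to $Z\mapsto F'(Z^\circ)$. Composing with $\mu$ proves (3). ∎

### 4.3 Automorphisms and deformations

An $\mathbb E_\infty$-ring $A$ is *Artinian with residue field $k$* if it is connective, $\pi_0A$ is local with residue field $k$, and $\bigoplus_i\pi_iA$ has finite length. Let $\operatorname{Def}_{\mathcal C}(A)$ be the space of theories $F$ on $\mathcal C$ over $A$ equipped with an isomorphism $F\otimes_Ak\simeq\mathsf H$.

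*Proof of Theorem 1.1.3.* (1) Let $\mathcal G(\mathcal C)$ be the connected $\infty$-groupoid of theories on $\mathcal C$ that are isomorphic to $\mathsf H_\Lambda$. Consider the restriction maps
$$\mathcal G(\mathrm{Sm})\xrightarrow{\ u^*\ }\mathcal G(\mathcal N)\xrightarrow{\ \rho\ }\mathcal G(\mathcal P).$$
By Lemma 4.1.2, the endomorphism spaces of $\mathsf H_\Lambda$ on $\mathrm{Sm}$, $\mathrm{Sm}^{\rm aff}$ and $\mathcal N$ all agree with the one on $\mathcal A$. In particular, $u^*$ is an equivalence.

By Proposition 4.2.2(3), $\operatorname{Ex}$ maps $\mathcal G(\mathcal P)$ to $\mathcal G(\mathcal N)$, and $\operatorname{Ex}\circ\rho\circ u^*\simeq u^*$. By Proposition 4.2.2(2), $\rho\circ\operatorname{Ex}\simeq\mathrm{id}$. Hence $\rho$ is an equivalence. Taking loop spaces gives (1).

(2) Every $A$ is obtained from $k$ by finitely many pullbacks of the form
$$A''=A'\times_{k\oplus k[n]}k,\qquad n\ge1$$
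[Lur17, §7.4.1]. Cohomologically bounded above modules glue along such pullbacks [Lur18, Thm. 16.2.0.2]. The same is then true of algebras in such modules, and of diagrams of these algebras.

The values of a deformation of $\mathsf H$ are bounded above, since $A$ is a finite extension of shifts of $k$. We obtain fibre sequences, compatible with restriction,
$$\operatorname{Def}_{\mathcal C}(A'')\to\operatorname{Def}_{\mathcal C}(A')\to\operatorname{Def}_{\mathcal C}(k\oplus k[n]).$$
The case $A'=k$ gives
$$\operatorname{Def}_{\mathcal C}(k\oplus k[n-1])\simeq\Omega\operatorname{Def}_{\mathcal C}(k\oplus k[n])\simeq\operatorname{fib}\big(\operatorname{Aut}(\mathsf H_{k\oplus k[n]})\to\operatorname{Aut}(\mathsf H)\big).$$
By (1), the map $\operatorname{Def}_{\rm Sm}\to\operatorname{Def}_{\mathcal P}$ is an equivalence on all the rings $k\oplus k[n]$. The fibre sequences then show by induction that it is an equivalence on every $A$. ∎

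**Remark 4.3.1.** The same argument, together with Lemma 4.1.2, shows that $\operatorname{Def}_{\rm Sm}(A)\simeq\operatorname{Def}_{\mathrm{Sm}^{\rm aff}}(A)$.

## 5 Uniqueness of crystalline cohomology

In this section $k$ is perfect. Theories over $W$ are derived $p$-complete, and their colimits and tensor products are $p$-completed.

### 5.1 Affine spaces

**Proposition 5.1.1.** *Let $K$ be a theory on $\mathcal A$ over $W$ such that $K/p$ is of type $\mathrm{dR}$. Then $K\simeq R\Gamma_{\rm crys}|_{\mathcal A}$.*

*Proof.* We view $K$ as a functor on polynomial algebras and left Kan extend it to all $k$-algebras. The same procedure turns $\mathrm{dR}$ into derived de Rham cohomology [Bha12].

*Step 1.* The Postnikov filtration extends to an exhaustive increasing multiplicative filtration on $K/p$. By hypothesis, its associated graded is naturally and multiplicatively isomorphic to that of the conjugate filtration on $\mathrm{dR}$. In particular
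$$\mathrm{gr}_i(K(R)/p)\simeq\wedge^i\mathbb L_{R^{(1)}/k}[-i].$$
Let $\mathcal S$ be the category of $k$-algebras isomorphic to $R[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]/(x_1,\dots,x_n)$ with $R$ perfect. The filtration has four consequences.

(a) $K(R)\otimes_WK(R')\simeq K(R\otimes_kR')$.

(b) If $R$ is perfect, then $K(R)/p\simeq R^{(1)}\simeq R$. Hence $K(R)\simeq W(R)$ naturally.

(c) If $S\in\mathcal S$, the graded pieces are discrete. So $K(S)$ is a $p$-complete, $p$-torsion free ordinary ring. It is an algebra over $K(S^\flat)=W(S^\flat)$, where $S^\flat$ is the inverse limit perfection.

(d) Let $P$ be a polynomial algebra and $P^\bullet$ the Čech conerve of $P\to P_{\rm perf}$. The terms of $P^\bullet$ lie in $\mathcal S$, and $K(P)\simeq\operatorname{Tot}K(P^\bullet)$. Indeed, on graded pieces this is flat descent for $\wedge^i\mathbb L$ [BMS19, Thm. 3.1], and totalization of coconnective complexes commutes with filtered colimits.

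*Step 2.* Put $S_0=k[x^{1/p^\infty}]/(x)$ and $C=K(S_0)$. For $a\in\mathbb N[1/p]$, write $x^a\in C$ for the image of the Teichmüller element $[x^a]$.

Apply $K$ to the coaction $S_0\to S_0\otimes k[\lambda^{\pm1/p^\infty}]$ given by $x^a\mapsto\lambda^ax^a$. By (a) and (b), this makes $C$ the completed direct sum of weight spaces $C_a$, with $x^a\in C_a$. The filtration on $C/p$ is compatible with the weights.

The ring $\mathrm{dR}(S_0)$ is the divided power envelope of $(x)$ in $k[x^{1/p^\infty}]$ [BMS19, Prop. 8.12]. It has a basis
$$\gamma_a=x^a/\lfloor a\rfloor!,\qquad a\in\mathbb N[1/p],$$
in which $\gamma_a$ has weight $a$ and conjugate filtration degree $\lfloor a/p\rfloor$. So $C_a$ is free of rank one for $a\in\mathbb N[1/p]$ and is zero otherwise. Moreover, $C_a/p$ has filtration degree exactly $\lfloor a/p\rfloor$.

Since $\lfloor a/p\rfloor+\lfloor b/p\rfloor\le\lfloor(a+b)/p\rfloor$, the evident linear isomorphism $C/p\simeq\mathrm{gr}(C/p)$ is multiplicative. The same is true for $\mathrm{dR}(S_0)$. Hence $C/p\simeq\mathrm{dR}(S_0)$ as graded $k[x^{1/p^\infty}]$-algebras. We deduce three facts:

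- $C_1=Wx$;
- $C_{n+a}=x^aC_n$ for $n\in\mathbb N$ and $0\le a<1$;
- $y^p\in pC$ for every $y\in C_{p^i}$ with $i\ge0$.

*Step 3.* We claim that $x^n$ is $n!$ times a generator of $C_n$. By induction, the third fact shows that $x^{p^i}$ is divisible by $p^{(p^i-1)/(p-1)}$. Writing $n$ in base $p$, we get $x^n\in n!\,C$.

For the opposite bound, consider the map $\sigma:S_0\to S_0^{\otimes n}$ sending $x^{1/p^r}$ to $\sum_jx_j^{1/p^r}$. By (b), $K(\sigma)$ sends $x^n$ to
$$[x_1+\dots+x_n]^n=\lim_{r\to\infty}\big(x_1^{1/p^r}+\dots+x_n^{1/p^r}\big)^{np^r}.$$
The component of this element in $C_1^{\otimes n}=W x_1\cdots x_n$ has coefficient
$$\lim_{r\to\infty}\frac{(np^r)!}{((p^r)!)^n}.$$
By Legendre's formula, each term of this sequence has the same valuation as $n!$. So $x^n\notin p\,n!\,C$, which proves the claim.

*Step 4.* Steps 2 and 3 identify $C$ with the completion of $\bigoplus_aW\,x^a/\lfloor a\rfloor!$. This is $A_{\rm crys}(S_0)$, where $A_{\rm crys}(S)$ denotes the $p$-completed divided power envelope of $W(S^\flat)\to S$.

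Now let $S=R'/(x_1,\dots,x_n)\in\mathcal S$, with $R'=R[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$. By (a), we get an isomorphism of $W(R')$-algebras
$$\iota_S:A_{\rm crys}(S)\simeq K(S).$$
It is $W(S^\flat)$-linear. Indeed, a map from $W(S^\flat)$ to a $p$-complete ring is determined by its reduction modulo $p$, and the two reductions in question factor through $S^\flat/(x_j^p)=R'/(x_j^p)$.

There is at most one $W(S^\flat)$-algebra map from $A_{\rm crys}(S)$ to a $p$-complete, $p$-torsion free ring. Therefore $\iota_S$ is natural in $S$. By (d), $K(P)\simeq\operatorname{Tot}A_{\rm crys}(P^\bullet)$ naturally in $P$. This applies equally to $K=R\Gamma_{\rm crys}$, and the proposition follows. ∎

The next statement is a case of the results of Li and Mondal [LM24]. We include the short proof that the computation above provides.

**Lemma 5.1.2.** *For every $k$-algebra $\Lambda$, the theory $\mathrm{dR}\otimes_k\Lambda$ on $\mathcal A$ has a contractible space of automorphisms.*

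*Proof.* Let $\alpha$ be an automorphism, and left Kan extend it. The $H^0$ of the theory on $\mathbb A^1$ is a polynomial ring $\Lambda[y]$. Naturality for multiplication shows that $f=\alpha(y)$ satisfies $f(yy')=f(y)f(y')$. So the coefficients of $f$ are orthogonal idempotents, and invertibility forces $f=y$. Thus $\alpha$ is the identity on $H^0$, and hence on the values at perfect rings.

It follows that $\alpha$ preserves the weights on $\mathrm{dR}(S_0)\otimes\Lambda$ and fixes every $x^a$. Write $\alpha(\gamma_n)=\lambda_n\gamma_n$. By Step 3 above, applied to $K=R\Gamma_{\rm crys}$, the component of $\sigma(\gamma_n)$ of weight $(1,\dots,1)$ is a unit multiple of $x_1\cdots x_n$. So $\lambda_n=1$. By (a), $\alpha$ is the identity on $\mathcal S$.

By descent as in (d), our automorphism space is a retract of the discrete group of automorphisms on $\mathcal S$. We have shown that its map to this group is constant, so it is contractible. ∎

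### 5.2 Smooth projective varieties

*Proof of Theorem 1.1.1.* Theorem 1.1.3(2) and Remark 4.3.1 give
$$\operatorname{Def}_{\mathcal P}(A)\simeq\operatorname{Def}_{\rm Sm}(A)\simeq\operatorname{Def}_{\mathrm{Sm}^{\rm aff}}(A).$$
The last space is contractible by Theorem 1.2.1. The assertion about automorphisms follows from Theorem 1.1.3(1) and Lemmas 4.1.2 and 5.1.2. ∎

To prove Theorem 1.1.2 we need one more lemma.

**Lemma 5.2.1.** *Let $\psi$ be a natural endomorphism of the graded $k$-algebra $H^*_{\rm dR}$ on $\mathcal P$. If $\psi$ is bijective on $H^1_{\rm dR}(E)$ for one elliptic curve $E$, then $\psi$ is an isomorphism.*

*Proof.* The map $\psi$ multiplies the hyperplane classes of all projective spaces by a single scalar $\lambda$. Every line bundle $L$ on an object of $\mathcal P$ is a ratio of very ample ones, so $\psi(c_1(L))=\lambda c_1(L)$. The space $H^2_{\rm dR}(E)=\wedge^2H^1_{\rm dR}(E)$ is spanned by a Chern class. Hence $\lambda\ne0$.

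All the groups are finite dimensional, so it suffices to show that $\psi$ is injective on each $H^*_{\rm dR}(X)$. Pullback to $X\otimes_k k'$ is injective for every finite extension $k'/k$. We may therefore assume that $X$ is geometrically connected of dimension $d$ over some $k'$ and has a $k'$-point. The case $d=0$ is clear.

Let $d>0$. Blowing up the point does not change $H^{2d}_{\rm dR}$. On the blow-up, the $d$-th power of the class of the exceptional divisor is nonzero, and $\psi$ multiplies it by $\lambda^d$. So $\psi$ is nonzero on $H^{2d}_{\rm dR}(X)$. By Poincaré duality, every nonzero graded ideal of $H^*_{\rm dR}(X)$ contains $H^{2d}_{\rm dR}(X)$. Therefore the kernel of $\psi$ is zero. ∎

*Proof of Theorem 1.1.2.* Suppose that $F/p$ is of type $\mathsf H$, where $\mathsf H$ is de Rham or Hodge cohomology.

*Step 1: extending $F$.* Reduction modulo $p$ commutes with limits. So by Proposition 3.2.5, $F(\mathbb P^\infty)/p$ has cohomology $k[h]$. Derived Nakayama gives $H^3F(\mathbb P^\infty)=0$, and hence $h$ lifts to $H^2F(\mathbb P^\infty)$.

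Carry out Construction 4.2.1 with one such lift, using $p$-completed localizations and colimits. We obtain a theory $K$ on $\mathcal N$ over $W$ with $K/p\simeq\operatorname{Ex}(F/p)$, together with a map $F\to K|_{\mathcal P}$. By Proposition 4.2.2, this map is an isomorphism and $K/p$ is of type $\mathsf H$.

In the Hodge case, we now replace $F$ and $K$ by their base changes along the Frobenius of $W$. By the Cartier isomorphism, the restriction of $K/p$ to $\mathcal N^{\rm aff}$ is then of type $\mathrm{dR}$ in both cases.

*Step 2: the comparison map.* Proposition 5.1.1 gives an isomorphism $K|_{\mathcal A}\simeq R\Gamma_{\rm crys}|_{\mathcal A}$. Lemma 4.1.2 also holds for $p$-complete theories over $W$, since its first part can be checked modulo $p$. So this isomorphism extends to a map
$$K\to u^*R\Gamma_{\rm crys},$$
which is an isomorphism on $\mathcal N^{\rm aff}$. Its restriction to $\mathcal P$ is a map $F\to R\Gamma_{\rm crys}$. Let $\psi$ be the induced map on cohomology modulo $p$.

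*Step 3: a supersingular curve.* Let $E$ be the base change to $k$ of a supersingular elliptic curve over $\mathbb F_p$. Let $\pi$ be its Frobenius endomorphism, and put $U=E\smallsetminus\{0\}$.

On $H^1_{\rm crys}(E)$, the endomorphism $\pi$ has determinant $p$ and trace divisible by $p$. So $H^1_{\rm dR}(E)$ is free of rank one over $k[\pi]/(\pi^2)$. Since $\pi$ preserves $U$ and kills $1$-forms, the line $\pi H^1_{\rm dR}(E)$ restricts to zero on $U$.

The restriction map $\mathsf H^1(E)\to\mathsf H^1(U)$ is nonzero. In the Hodge case its image contains the invariant differential. In the de Rham case the same holds by the conjugate spectral sequence. Since $\operatorname{Ex}(F/p)$ is of type $\mathsf H$ on all of $\mathcal N$, the morphism $(E,U)\to(E,E)$ induces a nonzero map on $H^1(K/p)$. The map of Step 2 is an isomorphism at $(E,U)$. It follows that the image of
$$\psi:H^1(F(E)/p)\to H^1_{\rm dR}(E)$$
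is **not** contained in $\pi H^1_{\rm dR}(E)$.

*Step 4: conclusion.* In the Hodge case, $\pi$ acts by zero on $H^1(E,\mathcal O)\oplus H^0(E,\Omega^1)$, and hence on $H^1(F(E)/p)$. The image of $\psi$ then lies in $\ker\pi=\pi H^1_{\rm dR}(E)$. This contradicts Step 3 and proves (2).

In the de Rham case, $\psi$ is a natural endomorphism of $H^*_{\rm dR}$. It is $k[\pi]$-linear on $H^1_{\rm dR}(E)$, so Step 3 shows that it is bijective there. By Lemma 5.2.1, $\psi$ is an isomorphism. By $p$-completeness, $F\to R\Gamma_{\rm crys}$ is an isomorphism as well.

Finally, Theorem 1.1.1 shows that each theory $R\Gamma_{\rm crys}/p^n$ on $\mathcal P$ has a contractible space of automorphisms. Passing to the limit, so does $R\Gamma_{\rm crys}$. This proves (1). ∎

**Remark 5.2.2.** Theorem 1.1.2(1) has no analogue with coefficients in $k$. The ring $H^*_{\rm dR}$, with zero differential, is a theory of type $\mathrm{dR}$ on $\mathcal P$. Its grading gives it a faithful action of $\mathbb G_m$, so by Theorem 1.1.1 it is not isomorphic to $\mathrm{dR}$. Theorem 1.1.2(1) shows that $\mathrm{dR}$ is the only theory of its type that lifts to $W$.
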